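\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Keylemma}[theorem]{Key Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\fpt}{\operatorname{fpt}}

\title[The generic F-pure threshold]{The F-pure threshold of a generic homogeneous polynomial, by differentiation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 13A35; Secondary 14B05}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the formula of Smith and Vraciu for the $F$-pure threshold of a generic homogeneous polynomial of degree $d$ in $n$ variables over an algebraically closed field of characteristic $p$. The main step is to differentiate a power of the polynomial with respect to its coefficients. The same step proves their conjecture that a specific truncation of $\frac 2d$ is the $F$-pure threshold of a reduced polynomial in two variables.
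\end{abstract}

\maketitle

\section{Introduction}

Throughout, $k$ is an algebraically closed field of characteristic $p>0$.

The $F$-pure threshold of a form $f\in k[x_1,\dots,x_n]$ of degree $d$ records which powers $f^N$ lie in the ideals $\m^{[q]}=(x_1^q,\dots,x_n^q)$, as $q$ runs through the powers of $p$. Some powers lie there simply because their degree is too large, and so
\begin{equation}\label{bound}
\fpt(f)\ \le\ \inf\left\{\frac Nq \ \Big|\ dN>n(q-1)\right\};
\end{equation}
see \cite[Lemma 5.1]{BS}. Smith and Vraciu \cite[Theorem 4.2]{SV} determined the threshold of a generic form of degree $d\ge n$: it is $\frac nd$ or an explicit truncation of the base $p$ expansion of $\frac nd$. Their theorem, recalled below as Theorem \ref{main}, amounts to saying that equality holds in \eqref{bound} for generic $f$.

In this paper, we deduce the theorem from the linear term of
\begin{equation}\label{taylor}
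(f+tg)^N=f^N+t\,Nf^{N-1}g+\cdots.
\end{equation}
To find a form whose $N$-th power is outside $\m^{[q]}$, we induct on $N$. When $p$ divides $N$, we cancel $p$ from both $N$ and $q$. When it does not, \eqref{taylor} takes us from $N-1$ to $N$. A descending chain of finite dimensional vector spaces then shows that a single pair $(N,q)$ suffices to test the threshold.

We know of two earlier proofs. Smith and Vraciu expand the powers of the universal form and show, by induction on base $p$ digits, that certain multinomial terms do not cancel. They finish using Sato's ascending chain condition \cite{Sato} and a theorem of Hern\'andez, N\'u\~nez-Betancourt, Witt and Zhang on smooth hypersurfaces \cite[Theorem 3.5]{HNWZ}. The formula also follows from prior work of Hern\'andez, Teixeira and Witt. They construct Frobenius powers of ideals with real exponents, identify the threshold of a general linear combination of the generators of an ideal with its least critical exponent \cite[\S 5]{HTW1}, and compute all the critical exponents of $\m^d$ by a recursion on digits \cite[Theorem 3.6]{HTW2}. The proof here uses none of these results. It involves no multinomial coefficients and no choice of monomials digit by digit, and one induction covers both cases of the formula.

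Both of our steps have precedents. Bhatt and Singh \cite[Lemma 3.3]{BS} differentiate a containment $f^N\in\m^{[q]}$ with $p\nmid N$ with respect to the \emph{variables}, as do \cite{HNWZ} and \cite[\S 6]{SV}. That multiplies $f^{N-1}$ into $\m^{[q]}$ by the Jacobian ideal, and gives an estimate for the threshold. Differentiating with respect to the \emph{coefficients} replaces the Jacobian ideal by all of $\m^d$, and the estimate becomes exact. The descending chain is an elementary version of the degree bound argument of Blickle, Musta\c t\u a and Smith \cite[\S 3]{BMS}.

The proof of Theorem \ref{main} is complete at the end of Section \ref{generic}. In Section \ref{two}, we apply the same induction along a hypersurface in the space of binary forms. This reproves the second principal result of \cite{SV}, on reduced polynomials with threshold less than $\frac2d$, in the sharper form conjectured there; see Theorem \ref{binary}.

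\section{Preliminaries on thresholds and truncations}

Fix positive integers $n$ and $d$. Let $S=k[x_1,\dots,x_n]$, let $\m=(x_1,\dots,x_n)$, and let $V=S_d$ be the affine space of forms of degree $d$. The letters $q$ and $Q$ always denote powers of $p$, possibly $1$, while $M$ and $N$ denote non-negative integers.

\begin{definition}[\cite{TW,MTW}]\label{def}
The \emph{$F$-pure threshold} of $f\in V$ is
\[
\fpt(f)=\sup\left\{\frac Nq\ \Big|\ f^N\notin\m^{[q]}\right\}
=\inf\left\{\frac Nq\ \Big|\ f^N\in\m^{[q]}\right\}.
\]
\end{definition}

The two expressions agree because, by (1) below, the condition $f^N\in\m^{[q]}$ depends only on the ratio $\frac Nq$.

\begin{lemma}\label{basic}
Fix $q$.
\begin{enumerate}
\item Each $g\in S$ can be written uniquely as $g=\sum_u g_u^q\,x^u$, where $g_u\in S$ and $u$ runs over $\{0,\dots,q-1\}^n$. We have $\deg g_u\le\frac1q\deg g$, and $g\in\m^{[qQ]}$ if and only if every $g_u\in\m^{[Q]}$. In particular, $h^q\in\m^{[qQ]}$ if and only if $h\in\m^{[Q]}$.
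\item Every form of degree greater than $n(q-1)$ lies in $\m^{[q]}$.
\item If $h\notin\m^{[q]}$ is a form and $0\le s\le n(q-1)-\deg h$, then $hw\notin\m^{[q]}$ for some monomial $w$ of degree $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), sort the terms of $g$ by their exponents modulo $q$, using that $k$ is perfect, and note that $x^{qv+u}\in\m^{[qQ]}$ if and only if $x^v\in\m^{[Q]}$. The monomials outside $\m^{[q]}$ are the divisors of $(x_1\cdots x_n)^{q-1}$, which gives (2). For (3), choose such a divisor $x^v$ appearing in $h$, and let $w$ be a monomial of degree $s$ dividing $(x_1\cdots x_n)^{q-1}/x^v$.
\end{proof}

For $0<\lambda\le1$, the \emph{$e$-th truncation} of the non-terminating base $p$ expansion of $\lambda$ is
\[
\langle\lambda\rangle_e=\frac{\lceil p^e\lambda\rceil-1}{p^e}.
\]
The truncations are less than $\lambda$ and are non-decreasing in $e$. If $np^e=dN+r$ with $0<r<d$, then $\langle\frac nd\rangle_e=\frac N{p^e}$.

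\section{An open condition on the F-pure threshold}

A lower bound on $\fpt(f)$ appears to impose infinitely many open conditions on $f$. Over a countable field, such conditions might have no common solution. We therefore show that one of them is enough. This is a form of the known finiteness of thresholds in bounded degree (see \cite[\S 3]{BMS} and \cite[\S 5]{HTW1}), and the operation $\Phi$ below is the Frobenius root of \cite{BMS}, applied to generators.

\begin{prop}\label{open}
For each rational number $\lambda\in(0,1]$, there exist $M$ and $Q$ with $\frac MQ<\lambda$ such that, for all $f\in V$,
\[
\fpt(f)\ge\lambda\quad\Longleftrightarrow\quad f^M\notin\m^{[Q]}.
\]
In particular, the forms with $\fpt(f)\ge\lambda$ make up a Zariski open subset of $V$.
\end{prop}

\begin{proof}
The non-terminating base $p$ expansion of $\lambda$ is eventually periodic. Grouping its digits into suitable blocks, we can write
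\[
\lambda=\frac Bq+\frac A{q^2}+\frac A{q^3}+\cdots
\]
with integers $0\le B<q$ and $0<A<q$. Put $M_0=B$ and $M_{j+1}=qM_j+A$, so that the fractions $M_j/q^{j+1}$ increase strictly to $\lambda$.

Let $W$ be the space of polynomials of degree at most $d$, and let $D=\dim W$. Fix $f\in V$. For a subspace $H\subseteq W$, let $\Phi(H)$ be the span of all the components $(f^Ah)_u$ with $h\in H$, in the notation of Lemma \ref{basic}(1). These have degree at most $(dA+d)/q\le d$, so $\Phi(H)\subseteq W$. Since $\Phi$ preserves inclusions,
\[
W\supseteq\Phi(W)\supseteq\Phi^2(W)\supseteq\cdots,
\]
and the chain is constant as soon as two consecutive terms agree. Hence $\Phi^j(W)=\Phi^D(W)$ for all $j\ge D$.

Because $f^{qN+A}h=\sum_u\big(f^N(f^Ah)_u\big)^qx^u$, Lemma \ref{basic}(1) gives, for any $N$ and $Q$,
\[
f^{qN+A}H\subseteq\m^{[qQ]}\quad\Longleftrightarrow\quad f^N\Phi(H)\subseteq\m^{[Q]}.
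\]
Applying this $j$ times, and using $1\in W$, we get
\[
f^{M_j}\in\m^{[q^{j+1}]}\quad\Longleftrightarrow\quad f^B\Phi^j(W)\subseteq\m^{[q]}.
\]
So this condition is the same for all $j\ge D$. If it holds, then $\fpt(f)\le M_D/q^{D+1}<\lambda$. If it fails, then $\fpt(f)\ge M_j/q^{j+1}$ for all $j\geq D$, and so $\fpt(f)\ge\lambda$. Thus $M=M_D$ and $Q=q^{D+1}$, which do not depend on $f$, have the required property. Openness follows because the coefficients of $f^M$ are polynomials in those of $f$.
\end{proof}

\section{The generic threshold}\label{generic}

For $d<n$ there is nothing left to do. The maximal threshold is $1$, attained by $x_1\cdots x_d$, and so it is attained on a dense open set by Proposition \ref{open}. In the rest of this section, we assume $d\ge n$.

\begin{theorem}[{\cite[Theorem 4.2]{SV}}]\label{main}
Let $L$ be the least positive integer for which the remainder of $np^L$ on division by $d$ is positive and less than $n$. Set
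\[
\lambda=\begin{cases}\langle\frac nd\rangle_L&\text{if $L$ exists},\\[2pt] \frac nd&\text{otherwise}.\end{cases}
\]
Then $\fpt(f)\le\lambda$ for every $f\in V$, with equality on a dense Zariski open subset of $V$.
\end{theorem}

The threshold is unchanged by scaling, so the same holds on the projective space of forms.

\begin{example}
Take $n=3$ and $d=4$. If $p\equiv1\bmod4$, the remainder is always $3$, and a generic plane quartic has threshold $\frac34$. Otherwise $L=1$, and the generic threshold is $\frac{3p-1}{4p}$ for $p\equiv3\bmod4$ and $\frac12$ for $p=2$. Compare \cite[Theorem 5.2]{BS}.
\end{example}

To prove Theorem \ref{main}, we first identify $\lambda$ with the bound in \eqref{bound}.

\begin{lemma}\label{inf}
We have $\lambda=\inf\{\frac Nq\mid dN>n(q-1)\}$. In particular, $0<\lambda\le 1$.
\end{lemma}

\begin{proof}
Taking $N=\lceil nq/d\rceil$ and letting $q$ grow shows that the infimum is at most $\frac nd$. A pair $(N,q)$ satisfies both $dN>n(q-1)$ and $\frac Nq<\frac nd$ exactly when
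\[
0<nq-dN<n.
\]
Since $n\le d$, this says that dividing $nq$ by $d$ gives quotient $N$ and a remainder that is positive and less than $n$. This is impossible for $q=1$, and for $q=p^e$ it gives $\frac Nq=\langle\frac nd\rangle_e$, with $N>0$. The truncations are non-decreasing, so the least such fraction, if there is one, occurs at $e=L$.
\end{proof}

The substance of the theorem is in the next statement.

\begin{Keylemma}\label{key}
If $\frac Nq<\lambda$, then $f^N\notin\m^{[q]}$ for some $f\in V$.
\end{Keylemma}

\begin{proof}
We induct on $N$, for all $q$ at once. The case $N=0$ is trivial. Let $N>0$, and note that $q>1$ because $\lambda\le1$.

Suppose $p$ divides $N$. By induction, $f^{N/p}\notin\m^{[q/p]}$ for some $f\in V$. Then $f^N\notin\m^{[q]}$ by Lemma \ref{basic}(1).

Suppose $p$ does not divide $N$. By induction, $f^{N-1}\notin\m^{[q]}$ for some $f\in V$. Lemma \ref{inf} gives $dN\le n(q-1)$, so by Lemma \ref{basic}(3) there is a monomial $g\in V$ with $f^{N-1}g\notin\m^{[q]}$. Thus
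\[
(f+tg)^N=f^N+t\,Nf^{N-1}g+\cdots,
\]
viewed as a polynomial in $t$ with coefficients in the vector space $S/\m^{[q]}$, has a non-zero linear term. Since $k$ is infinite, $(f+tg)^N\notin\m^{[q]}$ for some $t\in k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemmas \ref{basic}(2) and \ref{inf}, every $f\in V$ has $\fpt(f)\le\lambda$. By Proposition \ref{open}, equality holds exactly on an open set of the form $\{f\mid f^M\notin\m^{[Q]}\}$ with $\frac MQ<\lambda$. This set is non-empty by Key Lemma \ref{key}, and hence dense.
\end{proof}

\section{Reduced polynomials in two variables}\label{two}

Now let $S=k[x,y]$, and assume that $d\ge4$ is not divisible by $p$. Smith and Vraciu show that some truncation of $\frac2d$ is the threshold of a reduced form \cite[Theorems 5.3 and 5.6]{SV}. They conjecture that a particular truncation always occurs \cite[Conjecture 6.1 and Remark 6.3]{SV}, and verify this when its place is $1$ or $2$. Their conjecture is the following statement.

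\begin{theorem}\label{binary}
Let $e$ be the least positive integer such that $2p^e\equiv1$ or $2\bmod d$. Then some reduced form $f\in V$ has $\fpt(f)=\langle\frac2d\rangle_e$.
\end{theorem}

If $2p^e\equiv1\bmod d$, this follows from Theorem \ref{main}, because reduced forms are dense in $V$. So assume that $2p^e\equiv2\bmod d$, and write
\[
q=p^e,\qquad 2q-2=dN,\qquad\text{so that}\qquad\left\langle\tfrac2d\right\rangle_e=\tfrac Nq.
\]
The residues of $2p^j$ modulo $d$ repeat with period $e$ and never equal $1$, so the generic threshold is $\frac2d$.

We keep the plan of \cite[\S\S 5--6]{SV}: compare the locus where $f^N\in\m^{[q]}$ first with the discriminant, and then with the loci of smaller threshold. The two non-reduced forms in the next proof are also taken from there.

\begin{lemma}\label{Z}
The set $Z=\{f\in V\mid f^N\in\m^{[q]}\}$ is a hypersurface containing a reduced form.
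\end{lemma}

\begin{proof}
Since $dN=2q-2$, the set $Z$ is defined by the vanishing of the coefficient $C(f)$ of $(xy)^{q-1}$ in $f^N$. The polynomial $C$ is homogeneous of degree $N>0$, and it is non-zero by Key Lemma \ref{key}. So $Z$ is a hypersurface.

The non-reduced forms make up the discriminant hypersurface $\Delta$. It is irreducible, being the image of the map $S_1\times S_{d-2}\to V$ given by $(\ell,g)\mapsto\ell^2g$. If $Z$ contained no reduced form, we would therefore have $Z=\Delta$. For even $d$, this is false because $C\big((xy)^{d/2}\big)=1$. For odd $d$, the integer $N$ is even and
\[
C\big((xy)^{(d-1)/2}(x+y)\big)=\binom N{N/2}=C(x^d+y^d).
\]
The first of these forms lies in $\Delta$ and the second does not, so again $Z\ne\Delta$.
\end{proof}

Next we prove a version of Key Lemma \ref{key} in which $f$ is confined to a hypersurface.

\begin{lemma}\label{keyY}
Let $Y\subset V$ be an irreducible hypersurface containing a reduced form. If $\frac MQ<\langle\frac2d\rangle_e$, then $f^M\notin\m^{[Q]}$ for some $f\in Y$.
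\end{lemma}

\begin{proof}
We induct on $M$. The cases $M=0$ and $p\mid M$ go exactly as in Key Lemma \ref{key}. So let $p\nmid M$, write $Q=p^j$ with $j\ge1$, and suppose that $f^M\in\m^{[Q]}$ for all $f\in Y$. By induction and the irreducibility of $Y$, we can fix a \emph{reduced} $f\in Y$ with $f^{M-1}\notin\m^{[Q]}$. The subspace
\[
H=\{g\in V\mid f^{M-1}g\in\m^{[Q]}\}
\]
has the following three properties.

(a) \emph{$H$ has codimension at most one in $V$.} Let $P$ be an irreducible equation for $Y$. Each coordinate of the map $V\to S/\m^{[Q]}$, $h\mapsto h^M$, vanishes on $Y$ and so is a multiple of $P$. Hence the derivative of this map at $f$, which is $g\mapsto Mf^{M-1}g$, vanishes on the kernel of the derivative of $P$ at $f$.

(b) \emph{No linear form divides every element of $H$.} The ideal $\m^{[Q]}$ is stable under partial differentiation. Differentiating $f^M$ shows that $H$ contains $xf_x$, $yf_x$, $xf_y$ and $yf_y$. A common zero of these in $\mathbb P^1$ would be a multiple zero of $f$, by Euler's formula and the assumption $p\nmid d$.

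(c) \emph{$xH+yH\ne S_{d+1}$.} The integer $2Q-dM$ is positive. If it were $1$ or $2$, then $j\ge e$ and $\frac MQ=\langle\frac2d\rangle_j\ge\langle\frac2d\rangle_e$, contrary to hypothesis. So $dM+1\le2(Q-1)$, and Lemma \ref{basic}(3) gives $w\in S_{d+1}$ with $f^{M-1}w\notin\m^{[Q]}$. This $w$ is not in $xH+yH$.

By (c), some non-zero linear functional $\varphi$ on $S_{d+1}$ kills $xH+yH$. By (a), the functionals $g\mapsto\varphi(xg)$ and $g\mapsto\varphi(yg)$ on $V$ are linearly dependent. Thus $\varphi(\ell V)=0$ for some non-zero linear form $\ell$. Since $\ell V$ has codimension one in $S_{d+1}$, it is the kernel of $\varphi$. So $xH+yH\subseteq\ell V$, and $\ell$ divides every element of $H$. This contradicts (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{binary}]
By Lemma \ref{Z}, some irreducible component $Y$ of $Z$ contains a reduced form. Every $f\in Y$ has $\fpt(f)\le\frac Nq$. By Proposition \ref{open} and Lemma \ref{keyY}, the opposite inequality holds on a non-empty open subset of $Y$. As $Y$ is irreducible, this subset meets the non-empty open set of reduced forms in $Y$.
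\end{proof}

\end{document}
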